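# Effects of Gaussian broadening of the random magnetic field on the phase diagrams of the Ising nanowire: rigorous thresholds

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The effective field equations of the core-shell Ising nanowire in a random magnetic field are studied analytically. For the double Gaussian distribution and arbitrary couplings, we prove that first order transitions, tricritical points and reentrance are absent above an explicit width. This width lies strictly below the width that destroys order. A window of this kind also exists for all Gaussian broadened symmetric distributions at once. On lattices with a single coordination number we find the exact threshold for first order transitions in this whole class, and show that the double Gaussian at zero temperature is the worst case. Finally, the ground state magnetization plateaus reported earlier are proved not to exist.

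Keywords: **Ising nanowire; random magnetic field; effective field theory; Gaussian broadening**

## 2 Introduction

Magnetic nanowires are often modeled as an Ising core inside an Ising shell. A standard tool for these models is the effective field theory (EFT) with correlations [1,2]. Its equations are usually solved numerically for selected couplings.

In the random field Ising model [3], the shape of the field distribution can change the order of the transition. At the mean field level a Gaussian gives a continuous transition [4], while a distribution with a minimum at zero field gives a tricritical point [5]. This criterion was refined in [6].

Crokidakis and Nobre [7] studied the double Gaussian of width $\sigma$ in the infinite range model with total coupling $W$. They found that its tricritical point reaches zero temperature at $\sigma=\sqrt{2/\pi e}\,W$. The triple Gaussian was treated in [8]. For cubic lattices, such thresholds were obtained numerically in a related effective field scheme [9].

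Akıncı applied EFT to the nanowire with discrete [10] and continuous [11] distributions. For selected couplings, Ref. [11] reported three findings:

- The single Gaussian gives no reentrance.
- Widening the double Gaussian removes first order transitions and reentrance.
- The ground state magnetization has many plateaus as a function of $\sigma$. These were interpreted as partially ordered phases, and it was left open whether they are artifacts.

The aim of this work is to decide these points by proof. We establish the first when the core-shell coupling is not the largest one. We establish the second for all couplings, and extend it to all symmetric distributions. We disprove the third. We also show that the constant of [7] is the optimal threshold for all symmetric distributions together, and we find its exact analogue at finite coordination number. To our knowledge these results are new. The general tools are classical: concave monotone maps [12], unimodality [13] and total positivity [14].

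A wire of finite cross section has no true long range order, as stressed in [15]. Our nanowire results, like those of [11], therefore concern the EFT equations. The infinite range result concerns an exactly solvable model.

Sec. 3 sets up the equations and the basic inequalities. Sec. 4 contains the results and Sec. 5 the conclusions. Two estimates are proved in the appendices.

## 3 Model and Formulation

The Hamiltonian is
$$\mathcal H=-J_1\sum_{\rm core}s_is_j-J_2\sum_{\rm shell}s_is_j-J_3\sum_{\rm core\text{-}shell}s_is_j-\sum_iH_is_i ,$$
where $s_i=\pm1$ and the first three sums run over nearest neighbors. We take $k_B=1$ and $J_1,J_2,J_3>0$. The case $J_3<0$ follows by reversing the shell spins. There are four types of site [11]:

| type | neighbors in the same region | neighbors through $J_3$ |
|---|---|---|
| 1 (core) | four of type 1, one of type 4 | one of type 2, two of type 3 |
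| 2 (shell) | two of type 2, two of type 3 | one of type 1 |
| 3 (shell) | two of type 2, two of type 3 | two of type 1 |
| 4 (core) | six of type 1, two of type 4 | none |

We use the following independent random variables:

- $N$ is standard normal.
- $\epsilon$ is a fair sign, and $R_l$ is a sum of $l$ fair signs.
- $U$ and $U'$ are uniform on $[-1,1]$.
- $\mathcal L$ has the logistic density $1/(2+2\cosh x)$.

The fields are distributed as $H=\eta+\sigma N$, with $\sigma>0$ and $\eta$ symmetric. The single Gaussian has $\eta=0$ and the double Gaussian has $\eta=H_0\epsilon$. Let $\rho$ be the density of the total noise $\xi=H+\frac T2\mathcal L$. Then
$$F(x):=E\tanh\frac{x+H}{T}=E\,{\rm sign}(x+\xi),\qquad F'=2\rho .$$
The second expression also covers $T=0$.

For a spin $s$ of mean $m$ we have $\cosh(J\nabla)+m\sinh(J\nabla)=Ee^{Js\nabla}$. Hence the EFT equations of [11] read
$$m_a=\Phi_a(m):=EF(S),\qquad S=\sum_jw_js_j,\qquad a=1,\dots,4. \tag{1}$$
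The sum runs over the neighbors of a site of type $a$, and $w_j$ is the bond strength. The spins $s_j$ are independent, with the mean that belongs to their type. We consider solutions in $[0,1]^4$.

Write $f=EF(S)$ as a function of the separate neighbor means. It is affine in each of them, and
$$\partial_jf=2w_jE\rho(S^j+w_jU),\qquad \partial_j\partial_kf=2w_jw_kE\rho'(S^{jk}+w_jU+w_kU'), \tag{2}$$
where superscripts mark omitted spins.

Thus $\Phi$ is increasing, and every nonzero solution has four positive components. There is a largest solution $m^+$, and $\Phi(v)\ge v$ implies $m^+\ge v$. The matrix $L=D\Phi(0)$ is nonnegative and irreducible. Let $\lambda$ be its spectral radius.

Call a parameter point **regular** if one of the following holds:

- $\lambda\le1$, and $0$ is the only solution.
- $\lambda>1$, there is exactly one nonzero solution, and $D\Phi$ has spectral radius below 1 there.

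On a set of regular points $m^+$ is continuous. This follows from the implicit function theorem when $\lambda>1$, and otherwise from the fact that limits of solutions are solutions. Such a set therefore contains no first order transition and no tricritical point.

A symmetric variable is *unimodal* if it is a mixture of the variables $yU$, $y\ge0$. Independent sums preserve this property [13]. Call a variable *bell-shaped* if it has an even $C^1$ density $u$ with $u'<0$ on $(0,\infty)$. Adding an independent symmetric unimodal variable preserves this, because
$$Eu'(x+yU)=\frac{u(x+y)-u(x-y)}{2y}.$$

Raising $\sigma$ adds a symmetric unimodal variable to $\xi$. So does raising $T$. Indeed, $\mathcal L$ has characteristic function $\prod_k(1+t^2/k^2)^{-1}$, and for $0\le c<1$
$$\frac{1+c^2t^2}{1+t^2}=c^2+\frac{1-c^2}{1+t^2}$$
belongs to a mixture of an atom at zero and a Laplace law.

Put $J_{\max}=\max_iJ_i$ and
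$$\sigma_0=\sqrt{9/8}\;J_{\max}.$$
Call $\xi$ **admissible** if $\xi+J_iR_l$ is bell-shaped for all $i$ and all $0\le l\le5$. When the three couplings are equal, we require only that $\xi$ is bell-shaped.

**Lemma 1.** *Let $0\le l\le 5$. Then $\sigma N+JR_l$ is bell-shaped if $\sigma^2\ge\frac98J^2$, and $\frac T2\mathcal L+JR_l$ is bell-shaped if $T\ge2J$.*

The proof is in Appendix A. The next lemma is the central inequality.

**Lemma 2.** *Let $\xi$ be admissible and let $Y$ be symmetric unimodal. Let $S_D$ be the part of $S$ due to a set $D$ of neighbors with nonnegative means. Then*
$$E\rho'(S_D+Y)\le0,$$
*and the inequality is strict if some spin in $D$ has positive mean.*

*Proof.* A spin of mean $m$ is pinned at $+1$ with probability $m$, and is a fair sign otherwise. Condition on the pinned set. Then $S_D=X+X'$, where
$$X=J(a+R_k),\qquad X'=J_3(b+R_l),\qquad b+l\le3.$$
Here $X$ comes from the bonds in the same region, and $a,b$ count pinned spins. If the couplings are equal, put all spins into $X$. We first treat two basic cases.

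(i) Suppose $X'$ is replaced by $J_3R_l$. The density $u$ of $\xi+J_3R_l+Y$ is bell-shaped, and the expectation equals
$$\sum_{s>0}\,[P(X=s)-P(X=-s)]\,u'(s).$$
Binomial weights decrease away from their center, so each bracket is nonnegative. The last bracket is positive if $a\ge1$.

(ii) Suppose the site has a $J_3$ bond and $X'$ is replaced by a constant $c\ge0$. Then $k\le5$, so the density $u$ of $\xi+JR_k+Y$ is bell-shaped. The expectation equals $u'(Ja+c)\le0$, and it is negative if $c>0$.

If $b=0$, case (i) applies. If $b\ge\max(l,1)$, then $X'\ge0$ and case (ii) applies. The only remaining possibility is $b=1$, $l=2$. Then the law of $X'$ is the mixture of $J_3R_1$, $J_3$ and $3J_3$ with weights $\frac12,\frac14,\frac14$, and both cases together apply. The inequality is strict whenever $a+b\ge1$. ∎

**Lemma 3.** *Suppose that at every site $\partial_j\partial_kf<0$ for $j\ne k$ whenever all means are positive. Then the point is regular, and $\Phi(m)<Lm$ for positive $m$. The hypothesis holds if $\xi$ is admissible.*

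*Proof.* The last sentence follows from (2) and Lemma 2. The rest is the standard argument for concave maps [12].

For positive $m$, each function $t\mapsto\Phi_a(tm)$ is strictly concave and vanishes at $0$. Hence, componentwise,
$$D\Phi(m)m<\Phi(m)<Lm,\qquad \Phi(tm)>t\Phi(m)\quad(0<t<1).$$
A nonzero solution satisfies $m<Lm$, which forces $\lambda>1$. Conversely, if $\lambda>1$, a small Perron vector $v$ of $L$ satisfies $\Phi(v)\ge v$, so $m^+\neq0$.

Suppose $m\ne m^+$ is another nonzero solution, and let $t=\min_a m_a/m_a^+<1$. Then $m\ge\Phi(tm^+)>tm^+$, which contradicts the choice of $t$. Finally, $D\Phi(m^+)m^+<m^+$ shows that the spectral radius at $m^+$ is below 1. ∎

**Lemma 4.** *If $\xi$ is admissible, raising $T$ or $\sigma$ strictly lowers $f$ at every nonzero vector of nonnegative means. For the double Gaussian, raising $H_0$ does the same, provided $\sigma N+\frac T2\mathcal L$ is admissible. In both cases the nonzero entries of $L$ strictly decrease, and so do $\lambda$ and any nonzero $m^+$.*

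*Proof.* Adding $y\epsilon$ to $\xi$ changes $f$ by
$$y^2E\rho'\big(S+y(U+U')/2\big),$$
which is negative by Lemma 2. Averaging over $y$ covers any independent symmetric increment.

Let $g$ be the density of $\sigma N+\frac T2\mathcal L$. Then $\partial f/\partial H_0=2H_0Eg'(S+H_0U)$, which is negative for $H_0>0$ by the same lemma.

The slope $\partial_jf(0)$ is the value of $f$ when only spin $j$ is pinned, so the entries of $L$ decrease. The claims on $\lambda$ and $m^+$ follow from irreducibility and monotonicity. ∎

## 4 Results and Discussion

### 4.1 Single Gaussian Distribution

We need to know that order survives up to the region where Lemma 1 applies. This is proved in Appendix B.

**Lemma 5.** *Let $\eta=0$.*

*(a) If $J_3\le\max(J_1,J_2)$, then $\lambda>1$ whenever $\sigma\le\sigma_0$ and $T\le2J_{\max}$.*

*(b) For all couplings, $\lambda>1$ at $T=0$, $\sigma=\sigma_0$.*

By Lemmas 1, 4 and 5(b), there is a unique $\sigma_c>\sigma_0$ at which $\lambda=1$ for $T=0$. This is the width that destroys order.

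**Theorem 1.** *Let $\eta=0$.*

*(a) Every point with $\sigma\ge\sigma_0$ or $T\ge2J_{\max}$ is regular. In this region $m^+$ strictly decreases in $T$ and $\sigma$ while it is nonzero. For equal couplings this holds at all points.*

*(b) If $J_3\le\max(J_1,J_2)$, the ordered phase is $\{\sigma<\sigma_c,\ T<T_c(\sigma)\}$, where $T_c$ is continuous and strictly decreasing. The transition is continuous along the whole line.*

*Proof.* In (a) the noise is admissible, so Lemmas 3 and 4 apply.

For (b), Lemma 5(a) gives order on the closure of the complement of the region in (a). Inside that region $\lambda$ is continuous, strictly decreases in both variables, and tends to zero as either grows. The set $\lambda=1$ is therefore a strictly decreasing curve with a neighborhood of regular points. ∎

### 4.2 Double Gaussian Distribution

For $\sigma\ge\sigma_0$ put $h(\sigma)=\sqrt{\sigma^2-\sigma_0^2}$. Let $\Lambda$ be the spectral radius of the matrix $M$ whose entry $M_{ab}$ is the total coupling of a site of type $a$ to its neighbors of type $b$.

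**Theorem 2.** *Let $\eta=H_0\epsilon$, with arbitrary couplings.*

*(a) Every point with $\sigma^2\ge\sigma_0^2+H_0^2$ is regular.*

*(b) The equation $\lambda\big(T=0,\,H_0=h(\sigma),\,\sigma\big)=1$ has a unique root $\sigma^*$. It satisfies*
$$\sigma_0<\sigma^*<\sigma_c,\qquad \sigma^{*2}\le\frac98J_{\max}^2+\frac{2}{\pi e}\Lambda^2. \tag{3}$$

*(c) For $\sigma\ge\sigma^*$, all points $(T,H_0)$ are regular, and $m^+$ strictly decreases in $T$, $H_0$ and $\sigma$ while it is nonzero. In particular there is no first order transition, tricritical point or reentrance.*

*Proof.* (a) The density of $N+\epsilon$ has logarithmic derivative $\tanh x-x$, so it is bell-shaped. Hence $\xi$ is the sum of $\sigma_0N$ and independent symmetric unimodal variables. It is admissible by Lemma 1, and Lemma 3 applies.

(b) By Lemma 4, the left side of the equation strictly decreases in $\sigma$. By Lemma 5(b), it exceeds 1 at $\sigma_0$. Since $\rho$ peaks at zero, (2) bounds it by
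$$2\rho(0)\Lambda=\sqrt{\frac2{\pi e}}\;\frac{\Lambda}{\sigma}\,e^{\sigma_0^2/2\sigma^2}.$$
We have $\sigma^2e^{-\sigma_0^2/\sigma^2}\ge\sigma^2-\sigma_0^2$. So this bound is at most 1 once $\sigma^2$ reaches the right side of the last inequality in (3). This gives the root and its upper bound.

Since $h(\sigma^*)>0$, lowering $H_0$ to zero at $\sigma^*$ makes $\lambda>1$. Thus $\sigma^*<\sigma_c$.

(c) For $H_0\le h(\sigma)$, use (a) and Lemma 4. For $H_0>h(\sigma)$, Lemma 4 bounds $\Phi$ and $L$ above by their values at $T=0$, $H_0=h(\sigma)$. At that point $\lambda\le1$ and $\Phi(m)<Lm$. Hence zero is the only solution and the point is regular. ∎

The inequality $\sigma^*<\sigma_c$ shows that first order transitions disappear while the wire is still ordered, whatever the couplings.

For equal couplings $J$, the proofs of (a) and (c) work with $\sigma_0$ replaced by $0$. Then (c) holds for $\sigma\ge\sqrt{2/\pi e}\,\Lambda$. The eigenvalue equation gives $\Lambda=(2+t)J$, where
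$$t=2+\frac6t+\frac{5t+8}{t^2-4},\qquad 4.87<t<4.88.$$
So $\sigma\ge3.33J$ suffices. On the other hand, at $T=H_0=0$, Jensen's inequality in (2) gives $L\ge\sqrt{2/\pi}\,\sigma^{-1}e^{-4J^2/\sigma^2}M$. Hence $\sigma_c>4.4J$.

### 4.3 Arbitrary Symmetric Distribution

The window found above does not depend on the two-peak form of the distribution.

**Theorem 3.** *For all couplings there is $\sigma^{**}<\sigma_c$ with the following property. If $\sigma>\sigma^{**}$, then every symmetric $\eta$ and every $T\ge0$ give a regular point, and there is no reentrance in $T$.*

*Proof.* Put $X=\eta+\frac T2\mathcal L$. Let $\Phi^h$ and $L^h$ belong to the double Gaussian with $H_0=h$ at $T=0$. Then $\Phi=E\Phi^{|X|}$.

Fix $0<\delta<h(\sigma_c)$ and consider widths with $h(\sigma)\ge\delta$. Lemmas 3 and 4 give
$$\Phi(m)\le\bar Lm,\qquad L\le\bar L,\qquad\text{where }\ \bar L=EL^{\min(|X|,\delta)}\le L^0 .$$

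Call a point *active* if it has a nonzero solution or $\lambda\ge1$. All other points are regular. At an active point, $\bar L$ has spectral radius at least 1, so $\sigma\le\sigma_c$.

Take a sequence of active points with $\sigma\to\sigma_c$. The nonzero entries of $L^h$ strictly decrease in $h$, and $L^0$ has spectral radius 1 at $\sigma_c$. Hence $X\to0$ in probability. As $X$ is a sum of independent symmetric terms, $T\to0$ and $\eta\to0$ in probability.

Let $p$ be the density of $H$, and consider the quantities
$$\partial_j\partial_kf\qquad\text{and}\qquad \frac2T\frac{\partial f}{\partial T}=E\Big[\mathcal L^2\,p'\big(S+\tfrac T2U\mathcal L\big)\Big].$$
Both are affine in each mean, so their signs are controlled by their values at means in $\{0,1\}$. They vanish when none of the spins they depend on is pinned. The remaining values are finite in number. They converge along our sequence, and their limits are negative by Lemma 2.

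So there is $\sigma^{**}<\sigma_c$ such that these values are negative at every active point with $\sigma>\sigma^{**}$. Lemma 3 then gives regularity. Moreover, $\lambda$ strictly decreases in $T$ near every active point. Hence $\lambda$ cannot return to 1 after falling below it. ∎

On a lattice with coordination number $z\ge3$ and one coupling $J$, the threshold can be found exactly. Equation (1) is then scalar. For the double Gaussian with $H_0=h$ at $T=0$, write $\Phi(m)=a_1m+a_3m^3+\cdots$. Let $\phi_\sigma$ be the density of $\sigma N$. As in (2),
$$a_1(h)=2zJ\,E\phi_\sigma\big(h+JU+JR_{z-1}\big),$$
$$a_3(h)=2\binom z3J^3\,E\phi_\sigma''\big(h+J(U_1+U_2+U_3)+JR_{z-3}\big),$$
where the $U_i$ are independent copies of $U$. The function $a_1$ strictly decreases for $h\ge0$. If $a_1(0)>1$, let $h_c$ solve $a_1(h_c)=1$.

**Theorem 4.** *There is $\sigma_z\ge0$ such that the following statements are equivalent.*

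1. *$\sigma\ge\sigma_z$.*
2. *Every symmetric $\eta$ and every $T\ge0$ give a regular point.*
3. *Either $a_1(0)\le1$ or $a_3(h_c)\le0$.*

*For $\sigma<\sigma_z$, the double Gaussian has a first order transition at $T=0$. Moreover,*
$$\lim_{z\to\infty}\frac{\sigma_z}{zJ}=\sqrt{\frac2{\pi e}} .$$
*For the infinite range model, $m=F(Wm)$, statement 2 holds exactly when $\sigma\ge\sqrt{2/\pi e}\,W$.*

*Proof.* Take $J=1$ and let $q(m)=\Phi(m)/m$. Write $q_h$ for the double Gaussian at $T=0$. Then $q=Eq_{|X|}$ with $X$ as above, $q(0)=\lambda$, and $q(1)<1$.

*Step 1: the double Gaussian is extremal.* Put $m=\tanh u$. The probability $P(S=s)$ is proportional to $\binom z{(z+s)/2}e^{su}$. For the double Gaussian, $-\partial_hF(s)=\phi_\sigma(s-h)-\phi_\sigma(s+h)$. Therefore
$$-\partial_hq_h(m)=c(h)\,d(m)\sum_{s>0}b_s\sinh(su)\sinh(sh/\sigma^2), \tag{4}$$
with positive $c$, $d$ and $b_s$. At $m=0$, replace $d(m)\sinh(su)$ by $s$. In particular, $q_h(m)$ strictly decreases to zero as $h$ grows.

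Let $m_1<m_2$. By (4), the ratio $\partial_hq_h(m_2)/\partial_hq_h(m_1)$ is a constant times a weighted average of $\sinh(su_2)/\sinh(su_1)$. This function increases in $s$. The weights shift to larger $s$ as $h$ grows, since $\sinh(s'h/\sigma^2)/\sinh(sh/\sigma^2)$ increases in $h$ for $s'>s$. So the ratio is nondecreasing in $h$.

It follows that $q_h(m_2)$ is a concave function of $q_h(m_1)$. Given $X$ and $m_1$, choose $h$ with $q_h(m_1)=q(m_1)$. Jensen's inequality gives
$$q(m)\le q_h(m)\qquad\text{for all } m\ge m_1. \tag{5}$$

Suppose now that all double Gaussians are regular at $T=0$. If $q(0)\le1$, then (5) with $m_1=0$ excludes nonzero solutions. If $q(0)>1$, let $m_1$ be the smallest root of $q=1$. Then (5) excludes larger roots and gives $q'(m_1)\le q_h'(m_1)<0$. So statement 2 holds.

*Step 2: counting roots.* The double Gaussian density has at most three critical points, counted with multiplicity. Hence $F(s)-s/z$ has at most five zeros. Now
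$$\Phi(m)-m=\sum_sP(S=s)\,\big(F(s)-s/z\big)$$
is a positive factor times an exponential sum in $u$ whose coefficients have at most five sign changes. By Descartes' rule, the even function $q_h-1$ has at most four zeros in $(-1,1)$, with multiplicity.

If $q_h(0)>1$, then $q_h-1$ has an odd number of zeros in $(0,1)$. So it has exactly one, which is simple, and the point is regular.

If $a_1(0)\le1$, Lemmas 2 and 3 give $q_h\le q_0<1$ on $(0,1)$. Their proofs for equal couplings hold for any $z\ge3$.

If $a_1(0)>1$, there are three cases at $h=h_c$.

- If $a_3<0$, the zero at the origin is double. The number of zeros in $(0,1)$ is even and at most one, so there are none.
- If $a_3=0$, the origin uses all four zeros.
- If $a_3>0$, there is a nonzero solution although $\lambda=1$. It survives for slightly larger $h$, where $\lambda<1$, so $m^+$ falls to zero by a jump.

In the first two cases $q_h<1$ on $(0,1)$ for all $h\ge h_c$. Thus statements 2 and 3 are equivalent.

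*Step 3: dependence on the width.* Statement 2 persists when $\sigma$ is raised, because the extra Gaussian can be put into $\eta$. Statement 3 holds for large $\sigma$, and it fails on an open set of widths. This defines $\sigma_z$.

Let $z\to\infty$ at fixed $W=zJ$ and $\sigma<\sqrt{2/\pi}\,W$. Then $h_c$ tends to the root $h$ of $2W\phi_\sigma(h)=1$, and $a_3(h_c)\to W^3\phi_\sigma''(h)/3$. This limit is positive for $\sigma<\sqrt{2/\pi e}\,W$ and negative for larger $\sigma$. This proves the stated limit.

For the infinite range model, (4) becomes the single term $c(h)d(m)\sinh(Wmh/\sigma^2)$, and Rolle's theorem gives the root count. Statement 3 then reduces to $\sigma\ge\sqrt{2/\pi e}\,W$. ∎

Thus two equations in error functions, $a_1=1$ and $a_3=0$, locate the threshold for every symmetric distribution and every temperature. For $z=3,4$ we have $a_1+a_3=F(zJ)<1$, so $\sigma_z=0$.

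### 4.4 Ground State Magnetizations

In the regions of Theorems 1(a) and 2(c), strict monotonicity already excludes plateaus. They are in fact absent everywhere.

**Theorem 5.** *Let the couplings be arbitrary, and let the symmetric variable $\eta$ take finitely many values. At $T=0$, each of the core, shell and total magnetizations of $m^+$ takes any given nonzero value only at isolated widths $\sigma>0$. For $T>0$, the vector $m^+$ is not a nonzero constant on any interval of widths.*

*Proof.* Suppose a fixed vector $m$ solves (1) on an interval of widths. By analyticity it does so for all $\sigma>0$, and $\sigma\to\infty$ gives $m=0$. This proves the second claim.

At $T=0$, put $t=1/(\sigma\sqrt2)$. The finitely many values $F(s)$ entering (1) are fixed linear forms in
$$y_i={\rm erf}(d_it),\qquad i=1,\dots,n,$$
for distinct $d_i>0$. Regard $y$ as a free variable. Let $\Omega$ be the open set on which these forms strictly increase in $s$ and lie in $(-1,1)$. On $\Omega$, the largest solution $m^+(y)$ exists and is a semialgebraic function [16].

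For $\theta>1$ with $\theta y\in\Omega$, we have $\Phi_{\theta y}=\theta\Phi_y$. Monotonicity then gives $m^+(\theta y)\ge\theta m^+(y)$. So a nonzero level set of any of the three magnetizations has empty interior. Being semialgebraic, it lies in the zero set of a nonzero polynomial $P$ [16]. Since $P(y(t))$ is analytic, it is enough to show that the functions $y_i(t)$ are algebraically independent.

We use Ostrowski's theorem [17]. Let $K\supset\mathbb C$ be a differential field of meromorphic functions. If meromorphic functions with derivatives in $K$ are algebraically dependent over $K$, then a nontrivial constant linear combination of them lies in $K$.

Take $K=\mathbb C(t,e^{-d_1^2t^2},\dots,e^{-d_n^2t^2})$. As $t\to+\infty$, every nonzero element of $K$ equals $e^{-\gamma t^2}$ times a rational function, up to an exponentially small relative error. A nontrivial combination of the $1-y_i$ is dominated by its term with the smallest $d_i$. But $e^{d^2t^2}(1-{\rm erf}(dt))$ has a divergent asymptotic series in $1/t$, whereas a rational function has a convergent one. So no such combination lies in $K$. ∎

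The plateaus reported in [11] are therefore not exact features of the EFT equations. A likely cause is the numerical integration, since a quadrature with finitely many nodes turns an almost discontinuous integrand into a staircase in $\sigma$. We have not tested this explanation.

## 5 Conclusion

For every choice of couplings, Gaussian broadening removes first order transitions and reentrance from the EFT phase diagram of the nanowire before it removes order. For the double Gaussian, Eq. (3) bounds the required width explicitly. A window of the same kind exists for all symmetric distributions. On lattices with one coordination number, the threshold for first order transitions is determined exactly by the double Gaussian at zero temperature. The proposed partially ordered plateaus do not exist.

Some questions remain open. For the nanowire, $\sigma^*$ is sufficient, but we do not claim that it is the smallest such width. For the single Gaussian with unequal couplings, we have not proved uniqueness of the ordered solution when both $\sigma<\sigma_0$ and $T<2J_{\max}$. If $J_3$ is the largest coupling, part of the critical line can lie in that region.

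## 6 Appendix A: Proof of Lemma 1

Take $J=1$. Larger $\sigma$ or $T$ only adds symmetric unimodal noise, so it suffices to treat $\sigma^2=9/8$ and $T=2$.

**Gaussian noise.** The density is $u(x)=2^{-l}\sum_k\binom lk\phi_\sigma(x-2k+l)$. Let $p_k$ be its terms, normalized to sum to one. Then
$$(\log u)''=-\sigma^{-2}+4\sigma^{-4}\,{\rm Var}_p(k).$$
It suffices to show that ${\rm Var}_p(k)<9/32$.

For $l\le5$ we have $p_k^2/(p_{k-1}p_{k+1})\ge2e^{32/9}>Q:=70$. Hence
$$p_kp_{k+2}\le\frac{p_{k+1}^2}{Q},\quad p_kp_{k+3}\le\frac{p_{k+1}p_{k+2}}{Q^2},\quad p_kp_{k+4}\le\frac{p_{k+2}^2}{Q^4},\quad p_kp_{k+5}\le\frac{p_{k+2}p_{k+3}}{Q^6}.$$
Using ${\rm Var}_p(k)=\sum_{i<j}(j-i)^2p_ip_j$, we obtain
$${\rm Var}_p(k)\le1.002\sum_kp_kp_{k+1}+0.058\sum_kp_k^2 .$$
Let $r\le1/4$ be the product of the total weights of even and odd $k$. The two sums are at most $r$ and $1-2r$. So the variance is at most $0.2795<9/32$.

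**Logistic noise.** Put $y=\cosh x$ and $c=\cosh s$. The density of $\mathcal L+s\epsilon$ is $(1+cy)/[2(y+c)^2]$. Its derivative in $y$ is $-n_s/[2(1+y)^2]$, where
$$n_s=\theta^2\,[\,2(c+1)\theta-c-2\,],\qquad\theta=\frac{1+y}{y+c}.$$
We must show that $E\,n_{|R_l|}>0$ for $y\ge1$.

Clearly $n_0=1$. The function $n_1$ increases in $y$, with $n_1>0.282$ at $y=1$ and $n_1>0.588$ at $y=2.2$. Minimizing over $\theta$ gives
$$-n_s\le\frac{(c+2)^3}{27(c+1)^2}.$$
For $s=2,3,4,5$ this is less than $0.313$, $0.532$, $1.17$ and $2.9$, respectively. Hence $n_1$, $n_0+n_2$, $3n_1+n_3$ and $3n_0+4n_2+n_4$ are positive. This settles $l\le4$.

For $l=5$ we need $10n_1+5n_3+n_5>0$. If $y\ge2.2$, the sum exceeds $5.88-2.66-2.9>0$. If $y\le2.2$, then $-n_5\le(c+2)\theta^2<0.14$, and the sum exceeds $2.82-2.66-0.14>0$. ∎

## 7 Appendix B: Proof of Lemma 5

Let $e_n$ be the slope $\partial_jf(0)$ at a site with $n$ bonds, all of strength $J_{\max}$. Put $F_k=F(kJ_{\max})$. Then
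$$e_5=\frac{F_5+3F_3+2F_1}{16},\qquad e_6=\frac{F_6+4F_4+5F_2}{32},\qquad e_8=\frac{F_8+6F_6+14F_4+14F_2}{128}.$$

The variable $U+R_k$ is symmetric unimodal. So, by (2), the slope of a bond of strength $J_{\max}$ can only grow when the bonds of the other kind at that site are weakened. At a site of degree $n$, this slope is therefore at least $e_n$.

**(a)** Take $J_{\max}=1$. For $x>0$, $F(x)$ decreases in $T$ and $\sigma$, because $\xi$ is unimodal. At $T=2$, $\sigma^2=9/8$, Jensen's inequality gives
$$F(x)=E\,\frac{\sinh x}{\cosh x+\cosh(\sigma N)}\ge\frac{\sinh x}{\cosh x+e^{9/16}} .$$
So $F_1,\dots,F_6$ exceed $0.356$, $0.657$, $0.847$, $0.938$, $0.976$ and $0.991$.

If $J_1=1$, the core block of $L$ has row sums at least $5e_8>1.14$. If $J_2=1$, the shell block has spectral radius at least $2e_5+2e_6>1.03$.

**(b)** By (a), we may assume $J_3=J_{\max}$. Take $\sigma=1$. Then $J_3^2=8/9$ and $F_k={\rm erf}(2k/3)$, so
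$$F_1>0.654,\qquad F_2>0.940,\qquad F_3>0.995,\qquad F_4>0.999.$$
This gives $e_5>0.330$, $e_6>0.303$ and $e_8>0.266$.

At a site of type $a$, let $\alpha_a$ be the slope of a bond in the same region, and $\beta_a$ that of a $J_3$ bond. Put $\alpha=\min(\alpha_2,\alpha_3)$. If $4\alpha_1\ge1$ or $4\alpha\ge1$, irreducibility gives $\lambda>1$.

Otherwise define $v=(1,v_2,v_3,0)$ by
$$v_2=\beta_2+2\alpha(v_2+v_3),\qquad v_3=2\beta_3+2\alpha(v_2+v_3).$$
Then $v_2+2v_3\ge(\beta_2+4\beta_3)/(1-3\alpha)$. Consequently $Lv\ge v$ with $Lv\neq v$, and so $\lambda>1$, provided $CD>1$, where
$$C=\frac{\beta_1}{1-4\alpha_1},\qquad D=\frac{\beta_2+4\beta_3}{1-3\alpha}.$$

At $J_1=J_2=0$, these quantities equal
$$C_0=\tfrac14(F_1+F_3)\approx0.412,\qquad D_0=F_1+2F_2\approx2.536,$$
and $C_0D_0>1.04$. We show that $C\ge C_0$ and $D\ge D_0$. Write $J=J_1$ in the first case and $J=J_2$ in the second.

*Case $J\ge0.45J_3$.* At a site of degree $n$ we have $\beta_a\ge e_n$. By Lemma 1, $N+J_3R_l$ is bell-shaped. So (2) shows that $\alpha_a/J$ decreases in $J$, and $\alpha_a\ge0.45e_n$. Hence
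$$C\ge\frac{0.266}{1-1.8\cdot0.266}>0.5,\qquad D\ge\frac{1.542}{1-1.35\cdot0.303}>2.6 .$$

*Case $J\le0.45J_3$.* Here $J^2\le0.18$. Put $x=e^{-5J^2/2}$. For symmetric $Z$, Jensen's inequality gives
$$Ee^{-(w+Z)^2/2}\ge e^{-w^2/2}\,e^{-EZ^2/2}.$$
Apply this in (2) to the bonds of strength $J$. Each $\beta_a$ is then at least $x$ times its value at $J=0$. Also
$$\alpha_a\ge\sqrt{2/\pi}\;J\,x\,Ee^{-4R_l^2/9},$$
where $l$ is the number of $J_3$ bonds at the site. For $l=1,2,3$ the expectation exceeds $0.641$, $0.584$ and $0.485$.

It follows that $4\alpha_1$ and $3\alpha$ are at least $1.39Jx$, each with its own $J$. So $C/C_0$ and $D/D_0$ are at least $x/(1-1.39Jx)$. This is at least 1, because $x(1+1.39J)$ is log-concave in $J$, equals 1 at $J=0$, and exceeds $1.01$ at $J^2=0.18$. ∎

## References

[1] R. Honmura and T. Kaneyoshi, J. Phys. C 12 (1979) 3979.

[2] T. Kaneyoshi, J. Magn. Magn. Mater. 322 (2010) 3410.

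[3] Y. Imry and S. K. Ma, Phys. Rev. Lett. 35 (1975) 1399.

[4] T. Schneider and E. Pytte, Phys. Rev. B 15 (1977) 1519.

[5] A. Aharony, Phys. Rev. B 18 (1978) 3318.

[6] D. Andelman, Phys. Rev. B 27 (1983) 3079; S. Galam and J. Birman, Phys. Rev. B 28 (1983) 5322.

[7] N. Crokidakis and F. D. Nobre, *Destruction of first-order phase transition in a random-field Ising model*, arXiv:0709.4214.

[8] O. R. Salmon, N. Crokidakis and F. D. Nobre, *Multicritical behavior in a random-field Ising model under a continuous-field probability distribution*, arXiv:0812.2585.

[9] Ü. Akıncı, Y. Yüksel and H. Polat, *Effective field theory analysis of 3D random field Ising model on isometric lattices*, arXiv:1103.6215.

[10] Ü. Akıncı, *Effects of the randomly distributed magnetic field on the phase diagrams of the Ising Nanowire I: discrete distributions*, arXiv:1205.3219.

[11] Ü. Akıncı, *Effects of the randomly distributed magnetic field on the phase diagrams of the Ising Nanowire II: continuous distributions*, arXiv:1206.5156.

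[12] M. A. Krasnosel'skii, *Positive Solutions of Operator Equations*, Noordhoff, 1964.

[13] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications*, Academic Press, 1988.

[14] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

[15] J. Strečka, K. Karl'ová and O. Krupnitska, *On the failure of effective-field theory in predicting a spurious spontaneous ordering and phase transition of Ising nanoparticles, nanoislands, nanotubes and nanowires*, arXiv:2102.09296.

[16] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998, Chapter 2.

[17] A. Ostrowski, Acta Math. 78 (1946) 315; E. R. Kolchin, Amer. J. Math. 90 (1968) 1151.
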